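# Short proofs of the concentration and Morse index theorems for the Gross–Pitaevskii equation with a harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelinovsky, Wei and Wu proved two theorems on positive solutions of $-\Delta u+|x|^2u=\omega u+u^p$ in $\mathbb R^d$. The first gives the concentration rate and energy of ground states for the critical power. The second estimates the radial Morse index of the singular solution for $p=3$. We give short proofs of both by elementary ODE arguments. We obtain explicit constants in the first theorem. We sharpen the second by showing that the index is exactly one, with trivial radial kernel, for every $d\ge13$.

## 1. Results and previous work

Let $d\ge3$, $r=|x|$ and $m=\frac{d-2}{2}$. We study

$$-\Delta u+r^2u=\omega u+u^p,\qquad u>0. \tag{1}$$

Integrals without limits are over $\mathbb R^d$, and $f\sim g$ means $f/g\to1$. Let $X=\{v\in H^1(\mathbb R^d): rv\in L^2\}$ and

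$$\|v\|_X^2=\int|\nabla v|^2+r^2v^2,\qquad Q_\omega(v)=\|v\|_X^2-\omega\|v\|_2^2 .$$

Since $\|v\|_X^2\ge d\|v\|_2^2$, the form $Q_\omega$ defines an equivalent norm on $X$ for $0\le\omega<d$.

### The critical case

Let $p=\frac{d+2}{d-2}$. Put $\omega_*=1$ for $d=3$ and $\omega_*=0$ for $d\ge4$, and let

$$I_\omega=\inf\{Q_\omega(v):v\in X,\ \|v\|_{p+1}=1\}.$$

For $\omega\in(\omega_*,d)$ there is a minimizer $v_\omega\ge0$ [8], and $u_\omega=I_\omega^{m/2}v_\omega$ is called a *ground state*. By symmetrization and standard elliptic theory, it is a positive, radial, nonincreasing $C^2$ solution of (1), and $u_\omega,u_\omega'$ decay exponentially. No uniformity in $\omega$ is assumed here.

Let $S$ be the sharp constant in the Sobolev inequality $S\|v\|_{p+1}^2\le\|\nabla v\|_2^2$. The Aubin–Talenti functions

$$U=c\,(1+r^2)^{-m},\qquad c=[d(d-2)]^{m/2},\qquad U_\varepsilon=\varepsilon^{-m}U(\cdot/\varepsilon)$$

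satisfy $-\Delta U_\varepsilon=U_\varepsilon^p$ and $\int|\nabla U_\varepsilon|^2=\int U_\varepsilon^{p+1}=S^{d/2}$.

Let $PU_\varepsilon\in X$ solve $(-\Delta+r^2-\omega_*)PU_\varepsilon=U_\varepsilon^p$. Let $G$ be the Green function of this operator with pole at $0$, normalized by $r^{d-2}G\to1$ as $r\to0$.

**Theorem 1.** *We have $I_\omega<S$ for $\omega\in(\omega_*,d)$, and $I_\omega\to S$ as $\omega\downarrow\omega_*$. For any choice of ground states there are $\varepsilon=\varepsilon_\omega\to0$ such that $\|u_\omega-PU_\varepsilon\|_X\to0$. If $d\ge7$, then also $\|u_\omega-U_\varepsilon\|_X\to0$. Moreover,*

$$
\begin{array}{lll}
d=3: & \varepsilon\sim\dfrac{\omega-1}{2\sqrt\pi}, & S-I_\omega\sim\dfrac{\sqrt3\,\pi}{2S^{1/2}}(\omega-1)^2,\\[3mm]
d=4: & \omega|\log\varepsilon|\to1, & \omega|\log(S-I_\omega)|\to2,\\[3mm]
d=5: & \varepsilon\sim A\omega, & S-I_\omega\sim\dfrac{A^2\|U\|_2^2}{3S^{3/2}}\,\omega^3,\\[3mm]
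d=6: & \varepsilon^2\sim\dfrac{\omega}{6|\log\omega|}, & S-I_\omega\sim\dfrac{\|U\|_2^2}{12S^2}\,\dfrac{\omega^2}{|\log\omega|},\\[3mm]
d\ge7: & \varepsilon^2\sim\dfrac{\|U\|_2^2}{2\|rU\|_2^2}\,\omega,\qquad & S-I_\omega\sim\dfrac{\|U\|_2^4}{4S^m\|rU\|_2^2}\,\omega^2,
\end{array}
$$

*where $A=\|U\|_2^2/(2c^2\|rG\|_2^2)$.*

This contains Theorem 1.1 of Pelinovsky, Wei and Wu [1]. There the limits, apart from the rate for $d\ge7$, are unspecified positive constants, after normalization by factors depending only on $d$. These factors are norms of $U$ and $G$ and, for $d=4,5$, the value $H(0)$ of $H=r^{2-d}-G$. In those two dimensions $-\Delta H=r^2G$, so $H(0)=\frac1{d-2}\int_0^\infty r^3G\,dr$ is positive and finite. The constant subtracted from $\log(S-I_\omega)$ in [1] for $d=4$ does not affect the limit.

### The supercritical case

Let $p=3$ and $d\ge5$. The *singular solution* was constructed by Hadj Selem, Kikuchi and Wei [9]. We use it in the form given in [4, Theorem 1.2] and [3, Section 1], as does [1]. It is a radial solution $u\in X$ of (1) on $\mathbb R^d\setminus\{0\}$, for some $\omega\in(d-4,d)$, such that

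$$F:=ru\ \text{ is positive and decreasing},\qquad F(0+)^2=d-3. \tag{2}$$

The linearized operator $L=-\Delta+r^2-\omega-3u^2$ has the quadratic form

$$D(\varphi)=Q_\omega(\varphi)-3\int u^2\varphi^2 .$$

This form is continuous on $X$ by Hardy's inequality $m^2\int r^{-2}\varphi^2\le\int|\nabla\varphi|^2$. The *radial Morse index* is the supremum of the dimensions of subspaces of $X_{\rm rad}$ on which $D$ is negative definite. For $d\ge13$ we have $3(d-3)<m^2$, so $L$ is bounded below with compact resolvent, and the index is the number of its negative radial eigenvalues.

**Theorem 2.** *The radial Morse index is infinite for $5\le d\le12$. For every $d\ge13$ it equals $1$, and $L$ has trivial kernel in $X_{\rm rad}$.*

Theorem 1.2 of [1] states that the index is infinite for $5\le d\le12$, is $1$ or $2$ for $13\le d\le15$, and is $1$ for $d\ge16$. The value $1$ for all $d\ge13$ was predicted numerically by Pelinovsky and Sobieszek [3]. To my knowledge, the cases $d=13,14,15$ were open.

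### What is new in the proofs

The proof of Theorem 1 in [1] uses concentration-compactness, an orthogonal decomposition around the bubble, and coercivity of the linearized operator. It then needs elliptic estimates for $PU_\varepsilon$, remainder estimates, and four separate energy expansions.

The only other approach I know is the shooting argument of Pelinovsky and Sobieszek [2]. It matches two families of solutions built by fixed-point arguments. It gives the concentration rate and pointwise error bounds for $d\ge5$, but does not cover $d=3,4$. With $u(0)$ replaced by $c\varepsilon^{-m}$, its constants agree with ours.

We need none of this machinery, because we read $\varepsilon$ off the value $u_\omega(1)$ rather than off the peak. One Wronskian identity then gives a global upper bound and both limiting profiles. A Pohozaev identity gives $\varepsilon$, and integration in $\omega$ gives the energy.

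Deducing blow-up rates from pointwise bounds and Pohozaev identities is classical [6, 7]. Our three-dimensional multiplier is modelled on that of Brezis and Nirenberg [5]; see also [10]. The Tricomi function used below also describes the far field in [2].

For Theorem 2, the proof in [1] studies intersections with regular solutions and compares with an exactly solvable operator. We use scaling when $d\le12$. When $d\ge13$ we prove a pointwise bound on $u$ and complete a square.

No result of [1], [2] or [3] on asymptotics or Morse indices is used.

## 2. Proof of Theorem 1

Write $u=u_\omega$ and $\sigma=|\mathbb S^{d-1}|$. After Step 1, $\omega$ is close to $\omega_*$, limits are taken as $\omega\downarrow\omega_*$, and constants $C$ do not depend on $\omega$.

### Step 1. The inequality $I_\omega<S$

Let $\eta=e^{-r^2/2}$ and $\lambda>0$. Testing $-\Delta U_\lambda=U_\lambda^p$ with $\eta^2U_\lambda$ gives

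$$Q_\omega(\eta U_\lambda)=\int\eta^2U_\lambda^{p+1}+\int(2r^2-\omega)\eta^2U_\lambda^2 .$$

By Hölder's inequality, the first term is at most $S\|\eta U_\lambda\|_{p+1}^2$. Divide the second by $c^2\sigma\lambda^{d-2}$ and let $\lambda\to0$. By monotone convergence of the positive and negative parts, the limit is

$$\int_0^\infty(2r^2-\omega)e^{-r^2}r^{3-d}\,dr=\begin{cases}(1-\omega)\sqrt\pi/2,&d=3,\\ -\infty,&d\ge4.\end{cases}$$

This is negative for $\omega>\omega_*$. Hence $I_\omega<S$, and

$$Q_\omega(u)=\int u^{p+1}=I_\omega^{d/2}<S^{d/2}. \tag{3}$$

In particular, $u$ stays bounded in $X$ as $\omega\downarrow\omega_*$.

### Step 2. Pohozaev identities

Multiplying (1) by $ru'+mu$ and integrating gives

$$\omega\int u^2=2\int r^2u^2. \tag{4}$$

For $d=3$ we need a different multiplier. Here $v=ru$ solves $v''=Vv-r^{-4}v^5$ with $V=r^2-\omega$. For any smooth $\psi$,

$$\Big[\psi v'^2-\psi'vv'+\Big(\frac{\psi''}2-V\psi\Big)v^2+\frac{\psi v^6}{3r^4}\Big]'=\Big(\frac{\psi'''}2-2V\psi'-V'\psi\Big)v^2-\frac{4(\psi-r\psi')}{3r^5}v^6 .$$

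Take Dawson's function $\psi(r)=r\int_0^1e^{-r^2(1-t^2)}dt$. It satisfies $\psi'=1-2r\psi$ and $0\le r\psi\le1$, so $|\psi'|\le1$. Differentiating twice gives $\psi'''=4(r^2-1)\psi'+4r\psi$. The coefficient of $v^2$ on the right is therefore $2(\omega-1)\psi'$. The bracket vanishes at $0$ and $\infty$, so

$$(\omega-1)\int\psi'u^2=\frac23\int k\,u^6\qquad(d=3), \tag{5}$$

where

$$k(r)=\frac\psi r-\psi'=2r^2\int_0^1(1-t^2)e^{-r^2(1-t^2)}dt .$$

Note that $0<k\le\frac43r^2$ for $r>0$, and $k\sim\frac43r^2$ as $r\to0$.

The left side of (4) tends to zero if $d\ge4$, and the left side of (5) tends to zero if $d=3$. Since $u\ge u(1)$ on the unit ball, in both cases

$$u(1)\to0 .$$

### Step 3. Comparison with the linear equation

For $\mu\in[\omega_*,\omega_*+1]$ put $a=(d-\mu)/4\in(0,m]$ and

$$G_\mu=r^{2-d}g_\mu,\qquad g_\mu(r)=\frac{e^{-r^2/2}}{\Gamma(m)}\int_0^\infty e^{-t}t^{a-1}(t+r^2)^{m-a}\,dt .$$

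Then $G_\mu$ is the decaying radial solution of $(-\Delta+r^2-\mu)G_\mu=0$ on $r>0$. Indeed, the substitution $e^{-r^2/2}w(r^2)$ gives Kummer's equation $sw''+(\frac d2-s)w'-aw=0$, and the formula is Tricomi's integral solution [11, (13.4.4)] after rescaling $t$.

The formula shows that $g_\mu(r)$ is jointly continuous in $\mu$ and $r\ge0$, and that

$$g_\mu(0)=1,\qquad e^{-r^2/2}\le g_\mu(r)\le Ce^{-r^2/4}. \tag{6}$$

In particular $G=G_{\omega_*}$. For $d=3,4$ and $\mu=\omega_*$ we have $a=m$, so $G=r^{2-d}e^{-r^2/2}$.

**Define $\varepsilon>0$ and the function $q$ by**

$$u=\varepsilon^m\,q\,G_\omega,\qquad q(1)=c .$$

Since $u(1)\to0$, we have $\varepsilon\to0$. Let $\tilde u(\rho)=\varepsilon^mu(\varepsilon\rho)$.

**Lemma 3.** *For all $r>0$,*

$$u(r)\le C\varepsilon^mr^{2-d}e^{-r^2/4}. \tag{7}$$

*Moreover, $\varepsilon^{-m}u\to cG$ and $\tilde u\to U$ pointwise on $(0,\infty)$.*

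*Proof.* Integrating the derivative of the Wronskian of $u$ and $G_\mu$ from $r$ to $\infty$ gives

$$r^{d-1}G_\mu^2\Big(\frac u{G_\mu}\Big)'=\int_r^\infty(u^{p-1}+\omega-\mu)\,u\,G_\mu\,s^{d-1}ds. \tag{8}$$

With $\mu=\omega$, this shows that $q$ is increasing, so $q\le c$ on $(0,1]$. With $\mu=\omega+u(1)^{p-1}$, it shows that $u/G_\mu$ is nonincreasing on $[1,\infty)$. For this $\mu$, which tends to $\omega_*$, we get

$$c\,G_\omega(r)\le\varepsilon^{-m}u(r)\le c\,\frac{G_\omega(1)}{G_\mu(1)}\,G_\mu(r)\qquad(r\ge1).$$

Together with (6), these bounds prove (7). They also prove that $\varepsilon^{-m}u\to cG$ on $[1,\infty)$.

Now write $g=g_\omega$ and $W(\tau)=q(\varepsilon/\tau)$. In this variable, (8) with $\mu=\omega$ reads

$$W'(\tau)=-\frac{\tau^{1-d}}{g(\varepsilon/\tau)^2}\int_0^\tau g(\varepsilon/t)^{p+1}W(t)^p\,t^{d-1}dt,\qquad W(\varepsilon)=c. \tag{9}$$

By (6) and (7), both $g$ and $gq$ are uniformly bounded on $(0,\infty)$, and $g\ge e^{-1/2}$ on $(0,1]$. Hence $|W'(\tau)|\le C\tau$ for $\tau\ge\varepsilon$. Integrating gives

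$$c-C\varepsilon^2r^{-2}\le q(r)\le c\qquad(0<r\le1), \tag{10}$$

so $\varepsilon^{-m}u\to cG$ on $(0,1]$ as well.

By the Arzelà–Ascoli theorem, every sequence $\omega\downarrow\omega_*$ has a subsequence along which $W$ converges locally uniformly on $(0,\infty)$ to some $W_0$ with $0\le W_0\le c$. Integrate (9) from $\varepsilon$ to $\tau$. Since $g(\varepsilon/t)\to1$ for each $t>0$, dominated convergence gives

$$W_0(\tau)=c-\int_0^\tau\rho^{1-d}\int_0^\rho W_0(t)^p\,t^{d-1}\,dt\,d\rho .$$

The function $U$ solves the same equation, so $W_0=U$ by Gronwall's inequality. Thus $W\to U$, and

$$\tilde u(\rho)=\rho^{2-d}g(\varepsilon\rho)\,W(1/\rho)\to\rho^{2-d}U(1/\rho)=U(\rho).\qquad\square$$

### Step 4. Convergence in norm

By Fatou's lemma and (3),

$$S^{d/2}=\int U^{p+1}\le\liminf\int\tilde u^{p+1},\qquad \int\tilde u^{p+1}=I_\omega^{d/2}<S^{d/2}.$$

Hence $I_\omega\to S$. Pointwise convergence and convergence of the norms give

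$$\tilde u\to U\quad\text{in }L^{p+1}(\mathbb R^d). \tag{11}$$

In particular $\int U_\varepsilon^pu\to S^{d/2}$. By (3), also $Q_{\omega_*}(u)\to S^{d/2}$.

Let $w=PU_\varepsilon$. Since $I_{\omega_*}\ge\lim I_\omega=S$, Hölder's inequality gives

$$Q_{\omega_*}(w)=\int U_\varepsilon^pw\le\|U\|_{p+1}^p\big(Q_{\omega_*}(w)/S\big)^{1/2},$$

that is, $Q_{\omega_*}(w)\le S^{d/2}$. Therefore

$$Q_{\omega_*}(u-w)\le Q_{\omega_*}(u)-2\int U_\varepsilon^pu+S^{d/2}\to0,$$

and so $\|u-PU_\varepsilon\|_X\to0$.

For $d\ge7$, the same right side bounds $\|\nabla(u-U_\varepsilon)\|_2^2$. Also $\|ru\|_2\to0$ by (4), and $\|rU_\varepsilon\|_2=\varepsilon^2\|rU\|_2\to0$. Thus $\|u-U_\varepsilon\|_X\to0$.

### Step 5. The concentration rate

We claim that for $j=0,2$,

$$\int r^ju^2\sim\begin{cases}c^2\varepsilon^{d-2}\int r^jG^2,&d<j+4,\\[1mm] c^2\sigma\,\varepsilon^{d-2}|\log\varepsilon|,&d=j+4,\\[1mm] \varepsilon^{j+2}\int r^jU^2,&d>j+4.\end{cases} \tag{12}$$

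The first case follows from Lemma 3 by dominated convergence.

In the third case, write the integral as $\varepsilon^{j+2}\int\rho^j\tilde u^2$. Use (11) on the unit ball. Outside it use dominated convergence, since $\tilde u\le C\rho^{2-d}$ by (7).

In the second case, fix a large $K$. The regions $r<K\varepsilon$ and $r>1/K$ contribute $O_K(\varepsilon^{d-2})$, by (11) and (7) respectively. The remaining region contributes

$$\sigma\varepsilon^{d-2}\int_{K\varepsilon}^{1/K}(gq)^2\,\frac{dr}r .$$

By (10) and the joint continuity of $g_\mu(r)$, the function $gq$ is as close to $c$ as we like on this interval when $K$ is large, uniformly in $\omega$. This proves (12).

For $d\ge4$, insert (12) into (4).

- If $d=4$, then $\int r^2G^2=\sigma/2$, so $\omega|\log\varepsilon|\to1$.
- If $d=5$, then $\omega\|U\|_2^2\sim2c^2\|rG\|_2^2\,\varepsilon$.
- If $d=6$, then $\|U\|_2^2=c^2\sigma/6$, so $\omega\sim12\varepsilon^2|\log\varepsilon|$. Hence $|\log\omega|\sim2|\log\varepsilon|$ and $\varepsilon^2\sim\omega/(6|\log\omega|)$.
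- If $d\ge7$, then $\omega\|U\|_2^2\sim2\|rU\|_2^2\,\varepsilon^2$.

For $d=3$, use (5). The arguments for the first and third cases of (12) give

$$\int\psi'u^2\sim4\pi\sqrt3\,\varepsilon\int_0^\infty\psi'e^{-r^2}dr,\qquad \frac23\int ku^6\sim\frac89\,\varepsilon^2\int r^2U^6=2\sqrt3\,\pi^2\varepsilon^2 .$$

Integration by parts and $2r\psi=1-\psi'$ show that $\int_0^\infty\psi'e^{-r^2}dr=\int_0^\infty(1-\psi')e^{-r^2}dr$. Both integrals therefore equal $\sqrt\pi/4$, and (5) gives $\varepsilon\sim(\omega-1)/(2\sqrt\pi)$.

### Step 6. The energy

As an infimum of affine functions, $I_\omega$ is concave, and hence locally Lipschitz on $(\omega_*,d)$. We have $I_t\le Q_t(v_\omega)=I_\omega-(t-\omega)\|v_\omega\|_2^2$, with equality at $t=\omega$. Wherever the derivative exists, it is therefore

$$\frac{dI_\omega}{d\omega}=-\|v_\omega\|_2^2=-I_\omega^{-m}\|u_\omega\|_2^2 .$$

Since $I_\omega\to S$, it follows that

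$$S-I_\omega\sim S^{-m}\int_{\omega_*}^\omega\|u_t\|_2^2\,dt .$$

By Step 5,

$$\|u_t\|_2^2\sim\sqrt3\,\pi(t-1)\ \ (d=3),\qquad \|u_t\|_2^2=e^{-(2+o(1))/t}\ \ (d=4),\qquad \|u_t\|_2^2\sim\|U\|_2^2\,\varepsilon_t^2\ \ (d\ge5).$$

Integration gives the five energy formulas. For $d=4$ we use $\omega\log\int_0^\omega e^{-\gamma/t}dt\to-\gamma$ for each $\gamma>0$. For $d=6$ we use $\int_0^\omega t|\log t|^{-1}dt\sim\omega^2/(2|\log\omega|)$. This proves Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

Now $u$ is the singular solution, $F=ru$, and $n=d-3$.

### The case $5\le d\le12$

Here $3n>m^2$, and $m^2$ is the sharp Hardy constant, also among radial functions. So there is a radial $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with

$$\int|\nabla\varphi|^2-3n\,r^{-2}\varphi^2<0 .$$

Let $\varphi_\lambda=\lambda^{-m}\varphi(\cdot/\lambda)$. By (2), $D(\varphi_\lambda)$ tends to this negative number as $\lambda\to0$. Choose small $\lambda_i\to0$ so that the $\varphi_{\lambda_i}$ have disjoint supports. Then $D$ is negative definite on their span, so the index is infinite.

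### The case $d\ge13$

Put

$$\delta=d-\omega\in(0,4),\qquad\alpha=1-\frac\delta n\in\Big(\frac35,1\Big),\qquad B(y)=\frac y{e^y-1}.$$

On $(0,\infty)$ the function $B$ is decreasing and convex. It satisfies $B(y)\le1-\frac y2+\frac{y^2}{12}$, which is the inequality $x\coth x\le1+x^2/3$ at $x=y/2$.

**Lemma 4.** *For all $r>0$, $F(r)^2\le nB(\alpha r^2)$.*

*Proof.* Let $\eta=e^{-r^2/2}$, and consider the Wronskian $J=-r^{d-1}\eta\,(u'+ru)$. By (1),

$$J'=r^{d-1}\eta u\,(u^2-\delta)=r^{d-4}\,\eta F\,(F^2-\delta r^2).$$

Thus $J'$ is integrable on $(0,\infty)$. So is $J/r$, by the Cauchy–Schwarz inequality and $u\in X$. Hence $J(0+)=J(\infty)=0$. We claim that

$$J(r)\ge\frac{r^{d}}{n}\,\eta u\,(u^2-\delta). \tag{13}$$

If $u(r)^2>\delta$, then $\eta F(F^2-\delta\rho^2)$ is a positive decreasing function of $\rho\in(0,r]$, and (13) follows by integrating $J'$ over $(0,r)$. If $u(r)^2\le\delta$, then $J'\le0$ on $(r,\infty)$ because $u$ decreases. In that case $J(r)\ge0$, and (13) holds again.

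Inequality (13) says that $-u'\ge ru(\alpha+u^2/n)$. So $y=n/u^2$, as a function of $s=r^2$, satisfies $dy/ds\ge1+\alpha y$ and $y(0+)=0$. Therefore $y\ge(e^{\alpha s}-1)/\alpha$, which is the assertion. $\square$

Set $b=\frac{d-5}2\ge4$ and $R=\sqrt b$. Then $n=2b+2$ and $d-2=2b+3$.

**Lemma 5.** *If $\varphi\in X_{\rm rad}\setminus\{0\}$ and $\varphi(R)=0$, then $D(\varphi)>0$.*

*Proof.* First let $\varphi$ be smooth, radial and compactly supported in $\{r\ne0,R\}$. For any $\beta(r)$ that is $C^1$ on this set, expand $\int\big(\varphi'+(r+\beta/r)\varphi\big)^2\ge0$ and integrate by parts. This gives

$$D(\varphi)\ge\int\big(\Phi+\delta r^2-3F^2\big)\frac{\varphi^2}{r^2},\qquad \Phi=r\beta'+(d-2-2r^2)\beta-\beta^2. \tag{14}$$

Such $\varphi$ are dense in $\{\varphi\in X_{\rm rad}:\varphi(R)=0\}$. By Fatou's lemma, it suffices to find $\beta$ with

$$\Phi>3F^2-\delta r^2\qquad(r\ne0,R). \tag{15}$$

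Write $t=r^2/b$ and $z=1-t$, and take

$$\beta=\frac tz+5z\quad(r<R),\qquad\beta=\frac tz\quad(r>R).$$

The term $t/z$ produces the Hardy weight at the sphere $r=R$. The term $5z$ reflects the behaviour $r^{-5}$ of solutions of $L\varphi=0$ near the origin when $d=13$.

*Outside the sphere.* With $\xi=r^2-b>0$, we compute

$$\frac\Phi{r^2}=2-\frac4\xi+\frac b{\xi^2}\ge1+\Big(1-\frac2\xi\Big)^2\ge1 .$$

Since $u$ decreases, $b\ge4$ and $n\ge10$, Lemma 4 gives

$$3u^2\le\frac{3n}bB(\alpha b)\le\frac{15}2B\Big(4-\frac{2\delta}5\Big)<1+\delta .$$

By convexity, the last inequality needs checking only at $\delta=0$ and $\delta=4$. There it reads $30/(e^4-1)<1$ and $18/(e^{12/5}-1)<5$, and both are true. This proves (15) for $r>R$.

*Inside the sphere.* Here $0<t,z<1$, and we compute

$$
\begin{aligned}
\Phi&=2b(5z^2-z+1)-25z^2+35z-24+\frac3z+\frac1{z^2}\\
&=n(3-6t+4t^2)+2(b-4)z(1+z)+t\,h(z),
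\end{aligned}
$$

where $h(z)=25z-22+4/z+1/z^2$. On the other hand, Lemma 4 and $r^2\ge4t$ give

$$
\begin{aligned}
3F^2-\delta r^2&\le3nB(4\alpha t)-4\delta t\\
&\le n(3-6\alpha t+4\alpha^2t^2)-4\delta t\\
&=n(3-6t+4t^2)+2\delta t\big(1-2(1+\alpha)t\big)\\
&\le n(3-6t+4t^2)+t\max\{0,\,8-24t\}.
\end{aligned}
$$

The last line uses $0<\delta<4$ and $\alpha>\frac12$.

It remains to check that $h(z)>\max\{0,8-24t\}$. First,

$$z^2h(z)=z(5z-3)^2+(8z^2-5z+1)>0,$$

since the last quadratic has negative discriminant. Second, $h$ is convex with $h(1)=8$ and $h'(1)=19$, so $h(z)\ge8-19t>8-24t$. This proves (15) for $r<R$. $\square$

Every two-dimensional subspace of $X_{\rm rad}$ contains a nonzero function vanishing at $R$. By Lemma 5, $D$ cannot be nonpositive on such a subspace. On the other hand, testing (1) with $u$ gives $D(u)=-2\int u^4<0$. So the index is exactly $1$.

Finally, if $\varphi\ne0$ were in the radial kernel of $L$, then $D$ would be nonpositive on the two-dimensional span of $u$ and $\varphi$. Hence the kernel is trivial. This proves Theorem 2. $\blacksquare$
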